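\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\rad}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\La}{\mathfrak{L}}
\newcommand{\Ma}{\mathfrak{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\newcommand{\e}{\sqrt{\varepsilon}}
\newcommand{\p}{\varpi}
\newcommand{\sV}{\mathsf{V}}
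\newcommand{\lb}{\mathsf{b}}

\title[Representations of $U(2,2)$ of non-integral level]
{Representations of unramified $U(2,2)$ of non-integral level:
a proof on the tree of the centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the quasi-split unramified unitary group in four variables over a
non-archimedean local field whose residual characteristic is not $2$. We give
a short proof of Miyauchi's classification of the irreducible representations
of $G$ of non-integral level. Its three Hecke algebra isomorphisms are given
by one formula and proved by one argument, which uses no presentation of a
Hecke algebra, no Gauss sum and no Weil representation.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be the unramified group $U(2,2)$ over a non-archimedean local field
of residual characteristic $p\neq2$. Miyauchi \cite{Mi} classified the
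irreducible smooth representations of $G$ of non-integral level by means of
the fundamental skew strata they contain. Some strata have compact
intertwining, and lead to compactly induced representations. The others fall
into three families. For each of these there are a smaller group $G'$, a
character $\Psi$ of an open compact subgroup $J$, and a support-preserving
$*$-isomorphism
\[
\He(G'//J\cap G',\Psi)\simeq\He(G//J,\Psi)
\]
(\cite{Mi} Theorems 4.11, 4.23 and 4.34). Our aim is a simpler proof of these
isomorphisms and of the classification, for every odd $p$ and every
non-integral level.

The method of \cite{Mi} goes back to Howe and Moy \cite{Howe}, \cite{U21},
\cite{GSp4}. One presents the first algebra by generators and relations, and
verifies the relations in the second by multiplying matrices. The computation
depends on the family and on a parity, and in one family the lowest level
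needs a presentation of its own.

General reductions to depth zero are now known. Adler, Fintzen, Mishra and
Ohara \cite{AFMO} compare the Hecke algebras of Kim--Yu types by determining
the structure of both sides. Dat and Fintzen \cite{DF} construct equivalences
of categories from coefficient systems on buildings. Both works need
compatible families of Weil representations, corrected by a quadratic
character. They concern data finer than $(J,\Psi)$, and the hypothesis under
which they reach all representations of $G$ excludes $p=3$.

Our argument is as follows. The group $G'$ acts on a tree, and each edge $x$
carries a version of $(J,\Psi)$. This gives idempotents $e_x$ for $G$ and
$e'_x$ for $G'$. The isomorphism is
\[
e'_x\,g\,e'_x\longmapsto\omega(x,gx)^{-1}\,e_x\,g\,e_x,\qquad g\in G',
\]
where $\omega(x,y)$ is a product of real constants, one for each node between
$x$ and $y$. Multiplicativity reduces to an identity for three edges at one
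node, and this is an identity between three projections of rank one. It holds
because $PGL_2$ is triply transitive on the projective line. The signs of the
constants never have to be computed.

Several ingredients are borrowed. The use of Heisenberg representations at
varying points of the building of $G'$ is common to \cite{AFMO} and
\cite{DF}. The relation $e_xe_ye_z=e_xe_z$ along geodesics is modelled on
Meyer and Solleveld \cite{MS}. The phase of a product of three projections is
the Maslov index (cf.\ \cite{LV}). That triple transitivity makes such
products real is familiar in the theory of equiangular lines (cf.\
\cite{Zhu}). The normal forms of strata and the idea of
Lemma~\ref{lem:unique} come from \cite{Mi}. The contribution of this paper is
the direct proof of multiplicativity, together with shorter reductions to the
normal forms.

In Section~\ref{sec:prelim}, we recall the description of buildings by norms
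and the existence of fundamental strata. Apart from generalities on finite
groups and smooth representations, these are the only results we quote, and
no result of \cite{Mi} is assumed. In Section~\ref{sec:strata}, we reduce to
seven filtrations. Section~\ref{sec:tori} treats the strata with compact
intertwining, and Section~\ref{sec:Hecke} the Hecke algebra isomorphisms. The
classification consists of Theorems~\ref{thm:strict}, \ref{thm:compact},
\ref{thm:main} and Corollary~\ref{cor:class}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Filtrations}
Let $F_0$ be the base field and $F=F_0[\e]$ its unramified quadratic
extension, with $\varepsilon$ a unit. We write $\ri_0,\mi_0,k_0$ and
$\ri_F,\mi_F,k_F$ for the rings of integers, maximal ideals and residue
fields. We fix a uniformizer $\p$ of $F_0$ and normalize the valuation by
$\val\p=1$. Let $V=F^4$, with basis $v_1,\dots,v_4$ and hermitian form
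$f(v_i,v_j)=\delta_{i+j,5}$. Let $A=\End_F(V)$, with matrix units $E_{ij}$,
adjoint involution $\sigma$ and trace $\tr=\tr_{F/F_0}\circ\tr_{A/F}$. Then
$G=\{g\mid g\sigma(g)=1\}$ and $\g=\{X\mid X+\sigma(X)=0\}$.

An additive norm $x:V\to\R\cup\{\infty\}$ is self-dual if it equals its dual
$w\mapsto\inf_{u\neq0}(\val f(w,u)-x(u))$. Duality reverses inequalities, so
self-dual norms $x\le y$ are equal. We denote by $(x_1,x_2)$ the self-dual
norm
\[
\textstyle\sum a_iv_i\mapsto\min_i(\val a_i+x_i),\qquad x_3=-x_2,\quad x_4=-x_1.
\]
By \cite{BT}, the building of a unitary group in odd residual characteristic
is its set of self-dual norms, and the norms split by a Witt basis form an
apartment. In particular, every self-dual norm on $V$ is $G$-conjugate to one
in the alcove $0\le x_2\le x_1\le\frac12$.

For $X\in A$, put $\nu_x(X)=\inf_{w\neq0}(x(Xw)-x(w))$. If $x=(x_1,x_2)$, then
\begin{equation}\label{eq:nu}
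\nu_x(X)=\min_{i,j}(\val X_{ij}+x_i-x_j).
\end{equation}
The conditions $\nu_x\ge t$ and $\nu_x>t$ define $\sigma$-stable lattices
$\rad_{x,t}$ and $\rad_{x,t+}$ in $A$. We have
$\rad_{x,t}^*=\rad_{x,(-t)+}$, where
$\La^*=\{X\mid\tr(X\La)\subset\mi_0\}$.

If $\La\subset\rad_{x,0+}$ is a $\sigma$-stable $\ri_F$-lattice closed under
multiplication, then $U(\La)=G\cap(1+\La)$ is a pro-$p$ group, and the Cayley
transform $C(X)=(1+X/2)(1-X/2)^{-1}$ is a bijection $\g\cap\La\to U(\La)$. We
put $\g_{x,t}=\g\cap\rad_{x,t}$ and, for $t>0$, $P_{x,t}=U(\rad_{x,t})$, and
likewise for $t+$. The stabilizer of $x$ is $P_{x,0}=G\cap\rad_{x,0}$.

A self-dual lattice sequence $\Lambda$ of period $e(\Lambda)$ defines a
self-dual norm $x(w)=\max\{i\mid w\in\Lambda(i)\}/e(\Lambda)+\text{const}$,
and $\rad_k(\Lambda)=\rad_{x,k/e(\Lambda)}$. The seven standard strict
sequences of \cite{Mi} \S2.1 give the following norms, which we call
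\emph{strict}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|}\hline
\text{period}&\text{norms}\\ \hline
4&(\frac38,\frac18)\\ \hline
3&(\frac13,0),\quad(\frac12,\frac16)\\ \hline
2&y_0=(\frac14,\frac14),\quad y_1=(\frac12,0)\\ \hline
1&(0,0),\quad(\frac12,\frac12)\\ \hline
\end{array}
\]
They have different sets of values, so no two are conjugate.

For $x=(x_1,x_2)$, let $\sV=\bigoplus_{t\in\R/\Z}\sV_t$ be the associated
graded space. It is the hermitian space $k_F^4$ with $v_i$ in degree $x_i$,
and $f$ pairs $\sV_t$ with $\sV_{-t}$. An element $X\in\rad_{x,t}$ induces an
endomorphism of $\sV$ of degree $t$, its \emph{leading term}. Its $(i,j)$
entry is the residue of $\p^{x_i-x_j-t}X_{ij}$ if the exponent is an integer,
and is $0$ otherwise. Leading terms are compatible with products and
adjoints.

\subsection{Skew strata}
A skew stratum $[x,r,\beta]$ consists of a self-dual norm $x$, a rational
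number $r>0$ called its level, and $\beta\in\g_{x,-r}$. Thus the stratum
$[\Lambda,k,k-1,\beta]$ of \cite{St3} is $[x,k/e(\Lambda),\beta]$. We always
write $r=n/e$ in lowest terms.

Fix a character $\Omega$ of $F_0$ which is trivial on $\mi_0$ but not on
$\ri_0$, and put
\[
\psi_\beta(g)=\Omega(\tr(\beta(g-1))),\qquad g\in G.
\]
The map $\beta\mapsto\psi_\beta$ identifies $\g_{x,-r}/\g_{x,-r/2}$ with the
dual of the abelian group $P_{x,r/2+}/P_{x,r+}$, and
$\g_{x,-r}/\g_{x,(-r)+}$ with the dual of $P_{x,r}/P_{x,r+}$. A
representation contains $[x,r,\beta]$ if it contains $(P_{x,r},\psi_\beta)$.

Let $\lb$ be the leading term of $\beta$, of degree $-r$, and $\phi_\beta$
the characteristic polynomial of $\lb^e$. This is the reduction of the
characteristic polynomial of $\p^n\beta^e$. The stratum is fundamental if
$\phi_\beta\neq X^4$. In that case $-r$ is the least valuation of an
eigenvalue of $\beta$.

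\begin{thm}[\cite{St3} Theorem 2.11; cf.\ \cite{MP}]\label{thm:exist}
An irreducible smooth representation of $G$ of positive level, that is, with
no non-zero vector fixed by any $P_{x,0+}$, contains a fundamental skew
stratum.
\end{thm}

We say that $g$ intertwines characters of two subgroups if the first agrees
with the $g$-conjugate of the second where both are defined. Characters of
open compact subgroups which occur in one irreducible representation are
intertwined by some $g\in G$.

\begin{lem}\label{lem:meet}
Let $[x,r,\beta]$ and $[y,r',\gamma]$ be skew strata, and let
$\La\subset\rad_{x,r/2+}$ and $\Ma\subset\rad_{y,r'/2+}$ be lattices as above.
If $g$ intertwines $(U(\La),\psi_\beta)$ and $(U(\Ma),\psi_\gamma)$, then
$\g\cap(\beta+\La^*)\cap g(\gamma+\Ma^*)g^{-1}\neq\emptyset$.
\end{lem}
\begin{proof}
We may assume $g=1$. On $\g\cap\La$ we have
$\psi_\beta(C(X))=\Omega(\tr\beta X)$, and similarly for $\gamma$. Skew and
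symmetric elements are orthogonal, so
$\beta-\gamma\in(\La\cap\Ma)^*=\La^*+\Ma^*$. Now take skew parts.
\end{proof}

With $\La=\rad_{x,r}$ and $\Ma=\rad_{y,r'}$, this shows that all fundamental
strata in an irreducible representation $\pi$ have the same level and the
same polynomial. These are the level and the characteristic polynomial of
$\pi$.

\subsection{Hecke algebras}\label{subsec:Hecke}
Let $\He(G)$ be the convolution algebra of locally constant, compactly
supported measures on $G$, with its usual involution $*$. Group elements act
on it as point masses. A character $\chi$ of an open compact subgroup $K$
gives a self-adjoint idempotent $e_\chi=\chi^{-1}dk$, where $dk$ has mass
$1$, and $\He(G//K,\chi)=e_\chi\He(G)e_\chi$. The simple modules of this
algebra correspond, by $\pi\mapsto e_\chi\pi$, to the set
$\Irr(G)^{(K,\chi)}$ of classes of irreducible representations containing
$\chi$ (\cite{BK} (4.2.5)).

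For a second pair $(K_1,\chi_1)$, the element $e_\chi ge_{\chi_1}$ is
non-zero exactly when $g$ intertwines $\chi$ and $\chi_1$, and its support is
then $KgK_1$. These elements, one for each intertwining double coset, form a
basis of $e_\chi\He(G)e_{\chi_1}$.

\section{Fundamental strata for $U(2,2)$}\label{sec:strata}
\subsection{Reduction to strict norms}
\begin{lem}\label{lem:move}
Suppose that $2r\in\Z$, $\rad_{x,r}\subset\rad_{y,r}$ and
$\beta\in\g_{x,-r}$. A smooth representation contains $[x,r,\beta]$ if and
only if it contains $[y,r,\gamma]$ for some $\gamma\in\beta+\g_{x,(-r)+}$.
\end{lem}
\begin{proof}
Multiplication by $\p^{-2r}$ gives $\rad_{x,-r}\subset\rad_{y,-r}$. By duality,
$P_{y,r+}\subset P_{x,r+}\subset P_{x,r}\subset P_{y,r}$. Now decompose the
$P_{y,r+}$-fixed vectors under the abelian group $P_{y,r}/P_{y,r+}$.
\end{proof}

\begin{thm}[\cite{Mi} Theorem 2.2]\label{thm:strict}
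An irreducible smooth representation of $G$ of positive level $r=n/e$
contains a fundamental skew stratum $[x,r,\beta]$ such that either $x$ is
strict of period $e$, or $x=y_1$ and $e=1$.
\end{thm}
\begin{proof}
Start from Theorem~\ref{thm:exist}, with $x$ in the alcove. If $e=1$, apply
Lemma~\ref{lem:move} with $y$ a vertex of the facet containing $x$. The
vertices of the alcove are $(0,0)$, $(\frac12,\frac12)$ and $y_1$. If $e=2$
and $x\neq y_1$, then $x_1-x_2<\frac12$, and (\ref{eq:nu}) gives
$\rad_{x,-1/2}\subset\rad_{y_0,-1/2}$. So the lemma applies with $y=y_0$. In
both cases $\phi_\gamma=\phi_\beta$, and the new stratum is fundamental.

Let $e\ge3$. Since $\lb$ is not nilpotent, the four degrees $\pm x_1,\pm x_2$
include a whole coset of $\frac1e\Z/\Z$. Hence $e\le4$. There is no room for
two such cosets, so this one is stable under $t\mapsto-t$, with at most two
orbits. The only possibilities are $\{0,\pm\frac13\}$,
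$\{\frac12,\pm\frac16\}$ and $\{\pm\frac18,\pm\frac38\}$. Thus $x$ is already
strict of period $e$.
\end{proof}

\subsection{Characteristic polynomials}\label{subsec:char}
Let $[x,r,\beta]$ be fundamental, with $x$ strict of period $e\ge2$. For a
root $a$ of $\phi_\beta$, let $\sV^a$ be the generalized eigenspace of
$\lb^e$, over an algebraic closure if necessary. The map $\lb$ permutes the
$e$ degrees cyclically, and is bijective on $\sV^a$ if $a\ne0$. In that case
$\sV^a$ has the same dimension in each degree. Hence $\phi_\beta$ is
\[
(X-a)^4\ \ (e=4),\qquad(X-a)^3X\ \ (e=3),\qquad(X-a)^2(X-b)^2\ \ (e=2),
\]
with $a\neq0$. The adjoint of $\lb^e$ is $(-1)^e\lb^e$. So for $e\ge3$ we have
$a\in k_F$ and $\overline a=(-1)^ea$. For $e=2$ we have
$(X-a)(X-b)\in k_0[X]$, and there are four cases:
\begin{enumerate}
\item[(a)] $a\in k_F\setminus k_0$ and $b=\overline a$;
\item[(b)] $a,b\in k_0$ are distinct, and $b\neq0$ or $x=y_1$;
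\item[(c)] $a=b\in k_0$;
\item[(d)] $a\in k_0$, $b=0$ and $x=y_0$.
\end{enumerate}
We say that the stratum is of \emph{compact type} if $e\ge3$ or if it is in
case (b).

\section{Representations associated to strata of compact type}\label{sec:tori}
Let $[x,r,\beta]$ be of compact type. By Hensel's lemma, the ring
$R=\ri_F[\p^n\beta^e]$ is a product of local rings indexed by the roots $a$
of $\phi_\beta$. Each root satisfies $\overline a=(-1)^ea$, so $\sigma$ fixes
the idempotents of $R$. We obtain an orthogonal decomposition
$V=\bigoplus V^a$, with graded spaces $\sV^a$, and $\dim V^a=e$ for $a\neq0$.
Put $\beta_a=\beta|_{V^a}$.

\subsection{Uniqueness of the norm}
\begin{lem}\label{lem:unique}
The only self-dual norm $y$ with $\nu_y(\beta)\ge-r$ is $x$.
\end{lem}
\begin{proof}
Since $R\subset\rad_{y,0}$, the norm $y$ is the direct sum of its
restrictions to the $V^a$, and these are self-dual. The same holds for $x$.
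It suffices to show that $x$ and $y$ are comparable on each $V^a$.

Let $a\neq0$ and $0\neq w\in V^a$. On $V^a$, the element $\p^n\beta^e$ acts
as a unit of $R$, so it preserves $y$. Hence $\beta$ lowers $y$ by exactly
$r$. The numbers $ir$, $0\le i<e$, are distinct modulo $\Z$, so
\[
y\Bigl(\sum_{0\le i<e}c_i\beta^iw\Bigr)=y(w)+\min_i(\val c_i-ir),\qquad c_i\in F.
\]
Thus the $\beta^iw$ form a basis of $V^a$, and $y-x$ is constant on
$V^a\setminus\{0\}$.

The non-zero graded pieces of $\sV^0$ are lines in degree $0$ or $\frac12$.
Each is paired with itself, so it is not isotropic. Hence
$2x(w)=\val f(w,w)\ge2y(w)$ for $w\in V^0$.
\end{proof}

By Lemma~\ref{lem:meet}, an irreducible representation containing
$[x,r,\beta]$ can therefore contain a stratum $[y,r,\gamma]$ only if $y$ is
conjugate to $x$. In particular, the cases (a)--(d) are mutually exclusive
for representations.

\subsection{Construction of supercuspidal representations}
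For $a\ne0$, the eigenvalues of $\beta_a$ have valuation $-n/e$, so
$F[\beta_a]$ is a totally ramified field of degree $e$. Put
\[
E=\prod_{a\neq0}F[\beta_a],\qquad B=E\times\End_F(V^0),\qquad
G'=G\cap B,\qquad K=P_{x,r/2+},
\]
and let $N$ be the stabilizer of $(K,\psi_\beta)$ in $P_{x,0}$. A
representation containing the stratum contains $(K,\psi_\beta)$ after a
change of $\beta$ modulo $\g_{x,(-r)+}$.

\begin{thm}[\cite{Mi} \S3; cf.\ \cite{St1}, \cite{St2}]\label{thm:compact}
(i) If $[y,r,\gamma]$ is also of compact type, and an irreducible
representation contains $(K,\psi_\beta)$ and $(P_{y,r/2+},\psi_\gamma)$, then
$y=x$ and the two characters are $P_{x,0}$-conjugate.

(ii) The intertwining of $(K,\psi_\beta)$ is $N$. Compact induction is a
bijection $\Irr(N)^{(K,\psi_\beta)}\to\Irr(G)^{(K,\psi_\beta)}$, and these
representations of $G$ are supercuspidal.

(iii) $N=(N\cap G')P_{x,r/2}$.
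\end{thm}
\begin{proof}
Suppose that $g$ intertwines the two characters. Lemma~\ref{lem:meet} gives
$\delta\in\beta+\g_{x,-r/2}$ with $\nu_{gy}(\delta)\ge-r$.
Lemma~\ref{lem:unique}, applied to $\delta$, gives $gy=x$. This proves (i)
and the first assertion of (ii). For $\rho\in\Irr(N)^{(K,\psi_\beta)}$, the
intertwining of $\rho$ is then $N$, so the induced representation is
irreducible and supercuspidal. Its $\psi_\beta$-isotypic part is $\rho$ by
Mackey's formula, and Frobenius reciprocity gives surjectivity.

For (iii), we drop the index $x$. We first note that
\begin{equation}\label{eq:cent}
X\in\rad_t,\quad[\beta,X]\in\rad_{(t-r)+}\quad\Longrightarrow\quad X\in E+\rad_{t+},
\end{equation}
provided that $X$ has no component in $\End_F(V^0)$. Indeed, the leading term
of $X$ commutes with $\lb$, so it preserves each $\sV^a$. For $a\neq0$, the
space $\sV^a$ is a sum of $e$ graded lines permuted cyclically by $\lb$. The
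leading term is therefore a multiple of a power of $\lb$ on $\sV^a$.

An element $g\in P_0$ lies in $N$ if and only if $[\beta,g]\in\rad_{-r/2}$.
So $P_{r/2}\subset N$. For $g\in N$, remove the component in $\End_F(V^0)$ and
apply (\ref{eq:cent}) repeatedly. This gives $g_0\in B$ with $g\equiv g_0$
modulo $\rad_{r/2}$. Then $h=\sigma(g_0)g_0\in1+B\cap\rad_{r/2}$. Defining
$h^{-1/2}$ by the binomial series, we get $g_0h^{-1/2}\in G'\cap gP_{r/2}$.
\end{proof}

\begin{rem}
Part (iii) makes the inducing representations explicit. If $\dim V^0=2$, then
$P_{r/2}=K$, so restriction identifies $\He(G//K,\psi_\beta)$ with
$\He(N\cap G'//K\cap G',\psi_\beta)$.

Otherwise $G'$ is the centralizer of $\beta$, it is abelian, and
$N=G'P_{r/2}$. We argue as in \cite{St1} \S4. Put $S=G'\cap P_{0+}$, $H^1=SK$
and $J^1=SP_{r/2}$. The character $\psi_\beta$ of $K$ is trivial on
$[S,P_{r/2}]$. So it extends to $H^1$, and $N$ fixes every extension
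$\theta$. The commutator pairing of $\theta$ on $J^1/H^1$ is given by
$\Omega(\tr([\beta,X]Y))$ for $X,Y\in\g_{r/2}$, and is nondegenerate by
(\ref{eq:cent}). Thus a unique irreducible representation of $J^1$ contains
$\theta$. Since $N/J^1=G'/S$ has order prime to $p$, it extends to a
representation $\kappa_\theta$ of $N$. By Clifford theory, the
$\chi\otimes\kappa_\theta$, with $\chi$ a character of $G'/S$, list
$\Irr(N)^{(K,\psi_\beta)}$ without repetition.
\end{rem}

\section{Hecke algebra isomorphisms}\label{sec:Hecke}
It remains to treat the cases (a), (c) and (d). We write $r=m-\frac12$ and
$n=2m-1$, with $m\ge1$.

\subsection{Normalization of $\beta$}
Fix a lift $\lambda\in\ri_F$ of the root $a$, with $\lambda\in\ri_0$ if
$a\in k_0$. We define $\beta\in\g$ and a line of norms $x(s)$, $s\in\R$, as
follows. In cases (a) and (c),
\[
\beta=\p^{-m}(E_{13}-E_{24}+\p\lambda E_{31}-\p\overline\lambda E_{42}),\qquad
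x(s)=(\tfrac14+\tfrac s2,\tfrac14-\tfrac s2).
\]
In case (d),
\[
\beta=\p^{-m}\e\,(E_{14}+\p\varepsilon^{-1}\lambda E_{41}),\qquad
x(s)=(\tfrac14,\tfrac14+s).
\]
Then $x(0)=y_0$, and $\nu_{x(s)}(\beta)=-r$ for all $s$.

\begin{prop}\label{prop:normal}
An irreducible representation $\pi$ in case (a) or (c) contains
$[x(\frac18),r,\beta]$. In case (d), it contains $[x(\frac18),r,\beta]$ or
$[x(-\frac18),r,\beta]$.
\end{prop}
\begin{proof}
Let $\pi$ contain $[y,r,\gamma]$ as in \S\ref{subsec:char}. Let $\lb$ be the
leading term of $\gamma$ at $y$, and $x$ one of the norms in the statement.
The values of $\nu_y$ lie in $\frac12\Z$, and $|\nu_x-\nu_y|<\frac12$. Hence
$\rad_{x,r}\subset\rad_{y,r}$. Moreover $\gamma\in\g_{x,-r}$, and so $\pi$
contains $[x,r,\gamma]$, as soon as
\begin{equation}\label{eq:tri}
\lb_{ij}=0\quad\text{whenever}\quad\nu_x(E_{ij})<\nu_y(E_{ij}).
\end{equation}
We arrange this by conjugating under $P_{y,0}$. For $y=y_0$, this group acts
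on $\sV_{1/4}$ as $GL_2(k_F)$. For $y=y_1$, it acts on $\sV$ as
$U(\sV_0)\times U(\sV_{1/2})$.

In cases (a) and (c), consider the plane $\sV_{1/4}$ with the skew-hermitian
form $f(u,\lb w)$ if $y=y_0$, and the plane $\sV_0$ with the form $f$ if
$y=y_1$. The form is nondegenerate and $\lb^2$ is self-adjoint. Each
eigenvalue of $\lb^2$ has an isotropic eigenvector $w$ in this plane. Indeed,
if an eigenvector is not isotropic, then its eigenvalue lies in $k_0$, so we
are in case (c). Its orthogonal is then a second eigenline, $\lb^2$ is scalar
on the plane, and any isotropic vector will do.

The plane $\langle w,\lb w\rangle$ is $\lb$-stable and totally isotropic for
$f$, and has a line in each degree. We move it to $\langle v_1,v_3\rangle$ if
$y=y_0$, and to $\langle v_2,v_4\rangle$ if $y=y_1=x(\frac12)$. This gives
(\ref{eq:tri}).

In case (d), move the lines $\sV^a\cap\sV_{1/4}$ and $\sV^0\cap\sV_{1/4}$ to
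$\langle v_1\rangle$ and $\langle v_2\rangle$. By orthogonality,
$\sV^a=\langle v_1,v_4\rangle$ and $\sV^0=\langle v_2,v_3\rangle$. So $\lb$
is antidiagonal and $\lb_{23}\lb_{32}=0$. This gives (\ref{eq:tri}) for one
of the two signs.

By (\ref{eq:nu}), the leading term of $\gamma$ at $x$ can have non-zero
entries only where $\beta$ does. Conjugation by a diagonal element of
$P_{x,0}$ makes the entry in the first row equal to that of $\beta$. In case
(d) this uses the surjectivity of the norm $k_F^\times\to k_0^\times$. The
other entries are then determined by skewness and by the eigenvalue of the
square on $v_1$. This eigenvalue is $a$, provided that in case (a) we chose
$w$ for the appropriate root.
\end{proof}

\subsection{The tree of the centralizer}\label{subsec:tree}
From now on, $B$ is the centralizer of $\beta$ in $A$ and $G'=G\cap B$. Let
$T$ be the set of norms $gx(s)$, with $g\in G'$ and $s\in\R$. Every $x\in T$
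is self-dual and satisfies $\nu_x(\beta)=-r$.

In case (a), $G'$ is the multiplicative group of the field generated by
$\beta$ on $\langle v_1,v_3\rangle$. It translates the line $x(s)$, and $T$
is this line.

In case (c), $E=F[\beta]$ is a ramified quadratic extension of $F$, and is
unramified over its $\sigma$-fixed field. Write $f=\tr_{E/F}\circ f_E$, with
$f_E$ hermitian over $E$. Then $G'=U(f_E)$ is an unramified $U(1,1)$. The
$x(s)$ are the self-dual $E$-norms split by the isotropic lines $Ev_1$ and
$Ev_4$. So $T$ is the Bruhat--Tits tree of $G'$, and $x(s)$ is a vertex when
$s\in\frac12\Z$.

In case (d), $G'$ is the product of the unitary group of
$\langle v_2,v_3\rangle$ and a compact torus which fixes every $x(s)$. So $T$
is again the tree of an unramified $U(1,1)$, and $x(s)$ is a vertex when
$s\in\frac14+\frac12\Z$.

We subdivide $T$. A \emph{node} is a point $x$ at which $\nu_x$ takes its
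values in $\frac14\Z$. For $x(s)$ this means $s\in\frac14\Z$. The
\emph{edges} are the open intervals between consecutive nodes, and we
identify an edge with its midpoint. We shall use two properties of $T$.
\begin{enumerate}
\item[(T1)] Any segment is carried into the line $x(s)$ by an element of $G'$.
\item[(T2)] If more than two edges meet at a node, then its stabilizer in
$G'$ permutes them triply transitively.
\end{enumerate}
For (T2), the edges correspond to the isotropic lines of a hermitian plane
over $k_F$, on which the stabilizer acts through the full unitary group.
These lines form the set $k_0\e\cup\{\infty\}$. The group contains the maps
$z\mapsto z+z_0$ ($z_0\in k_0\e$), $z\mapsto u\overline uz$
($u\in k_F^\times$) and $z\mapsto1/z$, which generate $PGL_2(k_0)$.

Put $B^\bot=[\beta,A]$. It is a $\sigma$-stable $(B,B)$-bimodule, orthogonal
to $B$ for $\tr$.

\begin{lem}\label{lem:ad}
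We have $A=B\oplus B^\bot$, and the eigenvalues of $\ad(\beta)$ on $B^\bot$
have valuation $-r$. For $x\in T$, the two projections do not decrease
$\nu_x$, and $\nu_x([\beta,X])=\nu_x(X)-r$ for $X\in B^\bot$.
\end{lem}
\begin{proof}
The element $\beta$ is semisimple. The eigenvalues of $\p^{r}\beta$ lie in
$\{0,\pm\lambda^{1/2},\pm\overline\lambda{}^{1/2}\}$, and distinct elements of
this set differ by units. This proves the first sentence.

The operator $D=\p^n\ad(\beta)^2$ does not decrease $\nu_x$. Its
characteristic polynomial $Q$ on $B^\bot$ is integral, and $Q(0)$ is a unit.
So the projection $Q(D)/Q(0)$ onto $B$ and the inverse of $D$ on $B^\bot$ are
polynomials in $D$ over $\ri_F$. Thus $D$ preserves $\nu_x$ on $B^\bot$. As
$\ad(\beta)$ lowers $\nu_x$ by at most $r$, it lowers it there by exactly $r$.
\end{proof}

We mark intersections with $B$ and $B^\bot$, and components in them, by $'$
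and $\bot$. For $x\in T$, put
\[
\J_x=\rad'_{x,r}\oplus\rad^\bot_{x,r/2+},\qquad J_x=U(\J_x),\qquad J'_x=J_x\cap G'.
\]
The function $\Psi=\psi_\beta$ is invariant under $G'$-conjugation, and
restricts to a character of every $J_x$. Let $e_x\in\He(G)$ and
$e'_x\in\He(G')$ be the idempotents of $(J_x,\Psi)$ and $(J'_x,\Psi)$. For
$g\in G'$, we have $ge_xg^{-1}=e_{gx}$ and $ge'_xg^{-1}=e'_{gx}$.

On the line $x(s)$, each finite term in (\ref{eq:nu}) has the form $k/2+ls$
with $k,l\in\Z$ and $|l|\le2$. The value $|l|=2$ occurs only in case (d), at
the entries $(2,3)$ and $(3,2)$, and these vanish on $B^\bot$. Since
$r\in\frac12+\Z$, it follows that
\begin{equation}\label{eq:edge}
\rad^\bot_{x,r/2}=\rad^\bot_{x,r/2+}\ \text{ on each edge, and }\
\rad_{x,r},\ \J_x\ \text{ are constant along it.}
\end{equation}

\begin{thm}\label{thm:main}
For every edge $x$ of $T$, there is a $*$-isomorphism
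\[
\eta:\He(G'//J'_x,\Psi)\simeq\He(G//J_x,\Psi)
\]
such that $\mathrm{supp}\,\eta(h)=J_x\,\mathrm{supp}(h)\,J_x$ for all $h$.
\end{thm}

\begin{rem}
This contains the three isomorphisms of \cite{Mi}. The group $J$ used there
is $J_{x(1/8)}$ in case (c), $J_{x(-1/8)}$ in case (d), and $J_{x(0)}$ in
case (a). In the last case $J_{x(0)}=J_{x(1/8)}$, because $\rad'_{x(s),r}$
is independent of $s$ and $\rad_{x(s),r/2+}$ is constant for $|s|<\frac14$.
\end{rem}

The proof occupies the next three subsections.

\subsection{Intertwining}
The first lemma is Moy's approximation argument (\cite{GSp4} Lemma 4.4).

\begin{lem}\label{lem:conj}
Let $x\in T$ and $t>0$. Every
$\gamma\in\beta+\g'_{x,(-r)+}+\g^\bot_{x,t-r}$ is conjugate to an element of
$\beta+\g'_{x,(-r)+}$ under the closed group generated by $C(\g^\bot_{x,t})$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:ad}, $\gamma^\bot=[\beta,X]$ with $X\in\g^\bot_{x,t}$. Then
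$C(X)\gamma C(X)^{-1}\equiv\gamma-\gamma^\bot$ modulo $\rad_{x,(t-r)+}$. So
this conjugate satisfies the hypothesis for a larger $t$. The values of
$\nu_x$ are discrete, so the iteration converges.
\end{proof}

\begin{prop}\label{prop:support}
Let $x$ and $y$ be edges. The map $J'_xgJ'_y\mapsto J_xgJ_y$ is a bijection
from $J'_x\backslash G'/J'_y$ to the set of double cosets which intertwine
$(J_x,\Psi)$ and $(J_y,\Psi)$.
\end{prop}
\begin{proof}
Elements of $G'$ intertwine, since they fix $\Psi$. Conversely, let $g\in G$
intertwine. We have $\J_x^*=\rad'_{x,(-r)+}\oplus\rad^\bot_{x,-r/2}$, and
$C(\g^\bot_{x,r/2})\subset J_x$ by (\ref{eq:edge}). By Lemmas~\ref{lem:meet}
and \ref{lem:conj}, we may change $g$ within $J_xgJ_y$ so that
\[
(\beta+\delta_1)g=g(\beta+\delta_2),\qquad
\delta_1\in\g'_{x,(-r)+},\quad\delta_2\in\g'_{y,(-r)+}.
\]
Then $g^\bot$ is killed by the sum of three commuting operators on $B^\bot$,
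namely $\ad(\beta)$, $X\mapsto\delta_1X$ and $X\mapsto-X\delta_2$. The
eigenvalues of the first have valuation $-r$, and those of the other two have
larger valuation. So the sum is invertible, and $g\in G'$.

For injectivity, it is enough to show $J_xJ_y\cap G'=J'_xJ'_y$ for all edges,
since we may replace $y$ by $gy$. We use the square root argument again (cf.\
\cite{St2} for results of this kind). Let $u_1=ku_2$ with $u_1\in J_x$,
$u_2\in J_y$ and $k\in G'$. Projecting to $B$ gives $u_1'=ku_2'$. Hence
$h=\sigma(u_1')u_1'=\sigma(u_2')u_2'$ lies in
$1+\rad'_{x,r}\cap\rad'_{y,r}$, and
$k=(u_1'h^{-1/2})(u_2'h^{-1/2})^{-1}\in J'_xJ'_y$.
\end{proof}

\subsection{Products of idempotents}
\begin{lem}\label{lem:convex}
Let $y$ lie on the segment between $x$ and $z$ in $T$. Then, for all $t$,
\begin{equation}\label{eq:convex}
\g^\bot_{y,t}=(\g^\bot_{y,t}\cap\g^\bot_{x,t})+(\g^\bot_{y,t}\cap\g^\bot_{z,t}),
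\end{equation}
and likewise for $\g'$. Moreover $e_xe_ye_z=e_xe_z$ and $e'_xe'_ye'_z=e'_xe'_z$.
\end{lem}
\begin{proof}
By (T1), we may assume that the three points lie on the line $x(s)$. Then
$\nu_y(E_{ij})$ lies between $\nu_x(E_{ij})$ and $\nu_z(E_{ij})$. Sorting
matrix entries gives the analogue of (\ref{eq:convex}) for $\rad_{y,t}$. Now
project to $\g^\bot$ or $\g'$, using Lemma~\ref{lem:ad}.

Let $u=C(Y)\in J_y$. Decomposing $Y'$ and $Y^\bot$ in this way, we write
$Y=X+Z$ with $X\in\g\cap\J_y\cap\J_x$, $Z\in\g\cap\J_y\cap\J_z$ and
$\nu_y(X),\nu_y(Z)\ge\nu_y(Y)$. Then $u=C(X)u_1C(Z)$, where $u_1\in J_y$ and
$\nu_y(u_1-1)\ge2\nu_y(u-1)$. By iteration and compactness,
$J_y=(J_y\cap J_x)(J_y\cap J_z)$. So $e_y$ is a product of two idempotents,
the first absorbed by $e_x$ and the second by $e_z$. The same argument works
inside $G'$.
\end{proof}

Let $o$ be a node, and put
$\widetilde J_o=U(\rad'_{o,r}\oplus\rad^\bot_{o,r/2})$. We have
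$[\widetilde J_o,J_o]\subset P_{o,r+}$, so $e_o$ commutes with
$\widetilde J_o$. Let $x$ be an edge at $o$. By (\ref{eq:edge}) and the
continuity of $\nu$ along the edge,
\[
J_x\subset\widetilde J_o,\qquad J'_x\subset J'_o,\qquad
\rad^\bot_{o,r/2+}+\rad_{o,r+}\subset\J_x.
\]
For $C(Y)\in J_o$, the last inclusion gives $C(Y)C(Y')^{-1}\in J_x$. Thus
$J_o=(J_o\cap J_x)J'_o$. Regarding $e'_o$ as a measure on $G$, we obtain a
self-adjoint idempotent
\begin{equation}\label{eq:p}
p_x=e_oe_x=e_xe_o=e_xe'_o.
\end{equation}

\begin{prop}\label{prop:local}
There are non-zero real numbers $c_o$, indexed by the nodes and invariant
under $G'$, such that for distinct edges $x,y$, respectively $x,y,z$, at $o$,
\[
p_xp_yp_x=c_o^2\,p_x,\qquad p_xp_yp_z=c_o\,p_xp_z.
\]
\end{prop}
\begin{proof}
The map $C(X)\mapsto X^\bot$ identifies $\widetilde J_o/J_o$ with
$W=\g^\bot_{o,r/2}/\g^\bot_{o,r/2+}$. The commutator pairing of $\Psi$ on $W$
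is $\Omega(\tr([\beta,X]Y))$. It is nondegenerate, by Lemma~\ref{lem:ad} and
the equality $\rad_{o,r/2}^*=\rad_{o,(-r/2)+}$. Put $d=|W|^{1/2}$. As for any
finite Heisenberg group, the elements $ue_o$, $u\in\widetilde J_o$, span a
$*$-algebra isomorphic to $M_d(\mathbf C)$, and the matrix trace $\Tr(ue_o)$
vanishes unless $u\in J_o$.

The image $W_x$ of $J_x$ in $W$ is isotropic, because $\Psi$ is a character
of $J_x$. For $x\neq y$, we have $W=W_x+W_y$ by (\ref{eq:convex}) and
(\ref{eq:edge}). Isotropic subgroups have order at most $d$, so $|W_x|=d$ and
$W_x\cap W_y=0$. From
\[
p_x=d^{-1}\sum_{u\in J_x/J_x\cap J_o}\Psi(u)^{-1}ue_o
\]
we read off $\Tr p_x=1$ and $\Tr(p_xp_y)=d^{-1}$. Hence the $p_x$ are the
orthogonal projections onto unit vectors $\xi_x$, with
$|\langle\xi_x,\xi_y\rangle|=d^{-1/2}$ for $x\ne y$. It follows that
$p_xp_yp_x=d^{-1}p_x$. If only two edges meet at $o$, we take $c_o=d^{-1/2}$.

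Otherwise, for distinct $x,y,z$, there is a unique scalar $c(x,y,z)$ with
$p_xp_yp_z=c(x,y,z)p_xp_z$, and its absolute value is $d^{-1/2}$. Conjugation
by the stabilizer of $o$ permutes the $p_x$. By (T2), $c(x,y,z)$ is therefore
a constant $c_o$. Taking adjoints gives $c(z,y,x)=\overline{c(x,y,z)}$. So
$c_o$ is real, and $c_o^2=d^{-1}$. In both cases the definition of $c_o$
involves no choice, so it is $G'$-invariant.
\end{proof}

For edges $x$ and $y$, let $\omega(x,y)$ be the product of the $c_o$ over the
nodes between them, with $\omega(x,x)=1$. This function is real, non-zero,
symmetric and $G'$-invariant. By Proposition~\ref{prop:local}, any three
edges at $o$, distinct or not, satisfy
\begin{equation}\label{eq:local}
p_xp_yp_z=\frac{\omega(x,y)\,\omega(y,z)}{\omega(x,z)}\,p_xp_z.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
For each pair of edges, put $\He'_{xy}=e'_x\He(G')e'_y$ and define
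\[
\eta_{xy}:\He'_{xy}\to e_x\He(G)e_y,\qquad
e'_xge'_y\mapsto\omega(x,gy)^{-1}e_xge_y,\quad g\in G'.
\]
The number $\omega(x,gy)$ depends only on $J'_xgJ'_y$. By
Proposition~\ref{prop:support} and \S\ref{subsec:Hecke}, $\eta_{xy}$ is a
well-defined linear bijection which preserves supports. Since
$\omega(x,gx)=\omega(x,g^{-1}x)$ is real, $\eta=\eta_{xx}$ commutes with $*$.
It remains to prove
\begin{equation}\label{eq:mult}
\eta_{xz}(hk)=\eta_{xy}(h)\,\eta_{yz}(k),\qquad h\in\He'_{xy},\ k\in\He'_{yz}.
\end{equation}

Call $h\in\He'_{xy}$ \emph{good} if (\ref{eq:mult}) holds for all $z$ and
$k$. Linear combinations of good elements are good. By associativity, so is
the product of good elements of $\He'_{wx}$ and $\He'_{xy}$. The family
$(\eta_{xy})$ commutes with left and right translation by $G'$, because
$\omega$ is invariant. In particular, $ge'_y\in\He'_{gy,y}$ is good. If
$x=z_0,z_1,\dots,z_l=gy$ are the successive edges of a segment, then
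Lemma~\ref{lem:convex} gives
\[
e'_xge'_y=(e'_{z_0}e'_{z_1})\cdots(e'_{z_{l-1}}e'_{z_l})(ge'_y).
\]
So we may assume that $h=e'_xe'_y$, where $x$ and $y$ are distinct edges at a
node $o$. By right translation, we may also assume that $k=e'_ye'_z$.

Let $w$ be the first edge on the way from $o$ to $z$. Each edge $v$ at $o$
either equals $w$ or is separated from $z$ by $w$. Hence
\begin{equation}\label{eq:w}
e_ve_z=e_ve_we_z,\qquad\omega(v,z)=\omega(v,w)\,\omega(w,z).
\end{equation}

By Lemma~\ref{lem:convex} and the inclusion $J'_y\subset J'_o$, we have
$h=e'_xe'_oe'_y=e'_xe'_o$. So $hk=e'_xe'_oe'_z$ is a combination of elements
$e'_xue'_z$ with $u\in J'_o$. Such a $u$ fixes $x$, since
$|\nu_x-\nu_o|\le\frac14<r$. Thus $\omega(x,uz)=\omega(x,z)$, and
(\ref{eq:p}) and (\ref{eq:w}) give
\[
\eta_{xz}(hk)=\frac{e_xe'_oe_z}{\omega(x,z)}
=\frac{p_xp_we_z}{\omega(x,w)\,\omega(w,z)}.
\]
On the other hand, $e_xe_y=e_xe_oe_y$ by Lemma~\ref{lem:convex}. So the same
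two formulas give
\[
\eta_{xy}(h)\,\eta_{yz}(k)=\frac{e_xe_ye_z}{\omega(x,y)\,\omega(y,z)}
=\frac{p_xp_yp_we_z}{\omega(x,y)\,\omega(y,w)\,\omega(w,z)}.
\]
These two expressions are equal by (\ref{eq:local}).\qed

\subsection{Representations of half-integral level}
\begin{cor}\label{cor:class}
(i) For $x\in T$, a smooth representation contains $[x,r,\beta]$ if and only
if it contains $(J_x,\Psi)$. The irreducible representations of level $r$ and
root $a$ form the set $\Irr(G)^{(J_{x(1/8)},\Psi)}$ in cases (a) and (c), and
the union of the two sets $\Irr(G)^{(J_{x(\pm1/8)},\Psi)}$ in case (d).

(ii) For every edge $x$, there are bijections
\[
\Irr(G')^{(J'_x,1)}\simeq\Irr(G')^{(J'_x,\Psi)}\simeq\Irr(G)^{(J_x,\Psi)}.
\]
In cases (c) and (d), supercuspidal representations correspond to each other.
In case (a), none of these representations of $G$ is supercuspidal.
\end{cor}
\begin{proof}
(i) One implication holds because $P_{x,r}\subset J_x$. For the other, a
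representation containing the stratum contains $(P_{x,r/2+},\psi_\gamma)$
for some $\gamma\in\beta+\g_{x,(-r)+}$. By Lemma~\ref{lem:conj} with small
$t$, we may take $\gamma\in\beta+\g'_{x,(-r)+}$. Then $\psi_\gamma=\Psi$ on
$J_x$.

By Proposition~\ref{prop:normal}, the sets listed include all the
representations in question. Conversely, their members have level $r$ and
polynomial $\phi_\beta$. They are not in case (b), by Lemma~\ref{lem:unique}
and the comment following it, since $x(\pm\frac18)$ is not conjugate to a
strict norm.

(ii) The algebra $B$ is a product of matrix algebras over fields, with
$\beta$ central. If all components of $u\in J'_x$ have determinant $1$, then
the traces of the components of $u-1$ have valuation at least $2r$, and so
$\Psi(u)=1$. Thus $\Psi|_{J'_x}$ factors through the determinants, and
extends to a smooth character of $G'$. Twisting gives the first bijection,
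and $\eta$ gives the second.

Let $\pi$ correspond to $\pi'$ under $\eta$. A matrix coefficient of $\pi$
formed from $e_x\pi$ and its dual vanishes outside $J_xG'J_x$. At $g\in G'$
it is $\omega(x,gx)$ times the corresponding coefficient of $\pi'$. So one
has compact support if and only if the other has. The center of $G$ is
compact, and so is that of $G'$ in cases (c) and (d). In case (a), $\pi'$ is
a character of a non-compact group. The last assertions follow.
\end{proof}

\end{document}
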